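# Thermodynamic topology of phantom AdS black holes in massive gravity: a joint classification of both ensembles in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the thermodynamic topology of phantom and Maxwell AdS black holes in dRGT massive gravity, for all couplings and all dimensions $d\ge4$. To the canonical ensemble (CE) and to the grand canonical ensemble (GCE) we attach three integers: the topological number, and the numbers of conventional and novel critical points at positive pressure and temperature. We determine exactly which pairs of triples occur for the same couplings. For $d\ge5$ the ensembles are independent apart from one rule: if the CE saturates its bound on critical points, the two topological numbers differ. The total charge of the critical points takes exactly the integer values from $0$ to $-\lfloor(d-2)/2\rfloor$ in the Maxwell CE, and from $0$ to $-\lfloor(d-3)/2\rfloor$ in the phantom CE and in the GCE. The number of topological classes is therefore unbounded, which answers a question left open for $d\ge7$. We also find all possible pairs of defect numbers and all sequences of generation and annihilation temperatures. In four dimensions we correct the published condition for the grand canonical topological number to change.

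## I. Introduction

Hawking radiation gives a black hole a temperature [1], and in AdS space this leads to phase transitions such as that of Hawking and Page [2]. When the cosmological constant is read as a pressure [3], charged AdS black holes acquire critical points of van der Waals type [4]. Two topological methods are now used to organize such phenomena.

The first, due to Wei and Liu [5], concerns critical points. One eliminates the pressure by $\partial_ST=0$, which gives the spinodal temperature $T_{\rm sp}$, and considers the gradient of

$$\Phi=\frac{T_{\rm sp}(r_+)}{\sin\theta}.\tag{1}$$

A critical point is called conventional if this field has winding number $-1$ around it, and novel if the winding number is $+1$. These points are the maxima and the minima of $T_{\rm sp}$, respectively [6,7]. The total charge $Q_t$ is usually $-1$ or $0$, although $-2$ has been noted in Lovelock gravity [6]. Formulations in terms of the Brouwer degree appear in Refs. [7,8].

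The second method [9] treats the black holes themselves as defects, namely as zeros of

$$\phi=\left(\partial_{r_+}\mathcal F,\,-\cot\Theta\csc\Theta\right),\tag{2}$$

where $\mathcal F$ is the off-shell free energy at inverse temperature $\tau$. The sum $W$ of their winding numbers is fixed by the limiting behavior of the temperature. This leads to four universal classes [10] and several subclasses [11,12]. Recent refinements use the number [13] and the relative heights [14] of the extrema of the temperature. Ref. [15] is a review.

In dRGT massive gravity [16], Chen, Wu, Zhang, Hassanabadi and Long [17] applied both methods to the four-dimensional phantom AdS black hole of Ref. [18]. In the CE they found one conventional critical point and $W=1$ for the Maxwell sign. In the GCE they found no critical point, and $W=0$ or $1$. Topological numbers have also been computed in higher dimensions [19,20] and for the dRGT black string [21]. Critical points in higher dimensions were studied in Refs. [22,23], partly by counting sign changes of the couplings. Zhang et al. [24] evaluated their charges in examples. They concluded that the Maxwell CE remains in the class $Q_t=-1$ for $d=4,5,6$, and left undecided whether other classes exist for $d\ge7$.

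Our aim is to replace these examples by necessary and sufficient conditions that cover both ensembles at once. Section II reduces the problem to one about real polynomials. Sections III and IV treat the CE and the GCE. Section V proves the main result, the joint classification, and Section VI contains the conclusions.

## II. Phantom AdS Black Holes in $d$-Dimensional Massive Gravity

Put $n=d-2\ge2$. The action is

$$\mathcal I=\frac1{16\pi}\int d^dx\sqrt{-g}\Big[\mathcal R-2\Lambda-\eta F_{\mu\nu}F^{\mu\nu}+m_g^2\sum_{i=1}^nc_i\,\mathcal U_i\Big],\tag{3}$$

with $\eta=1$ for a Maxwell field and $\eta=-1$ for a phantom field. The $\mathcal U_i$ are the dRGT potentials for the reference metric $c^2d\Sigma_k^2$, where $k=0,\pm1$ is the curvature of the horizon.

The electromagnetic stress tensor is quadratic in the field, so the static solution follows from the Maxwell solution [22,24] by $q^2\to\eta q^2$. It is $ds^2=-f\,dt^2+dr^2/f+r^2d\Sigma_k^2$, with

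$$f=k-\frac{2m_0}{r^{n-1}}+\frac{16\pi Pr^2}{n(n+1)}+\sum_{i=1}^n\frac{C_i\,r^{2-i}}{n+1-i}+\frac{2\eta q^2}{n(n-1)r^{2n-2}}.\tag{4}$$

Here $P=-\Lambda/8\pi>0$, and $C_i=m_g^2c^ic_i\,(n-1)!/(n-i)!$ are free real couplings. For $n=2$ and $k=1$ this is the solution of Refs. [17,18]. Per unit volume of $\Sigma_k$,

$$M=\frac{nm_0}{8\pi},\qquad S=\frac{r_+^n}4,\qquad Q=\frac q{4\pi},\qquad U=\frac{q}{(n-1)r_+^{n-1}},\tag{5}$$

and $dM=T\,dS+\eta U\,dQ+V\,dP$. The CE fixes $q\neq0$ and the GCE fixes $U\ne0$. We label them by $C$ and $G$.

Introduce

$$x=\frac1{r_+},\qquad \hat P=\frac{16\pi P}n,\qquad u=\frac{2(n-1)^2U^2}n,\qquad v=\frac{2(2n-1)q^2}n .$$

The temperature $T=f'(r_+)/4\pi$ then takes the form

$$4\pi T=\frac{\hat P+g(x)}x,\tag{6}$$

where

$$g_C=g_0-\frac{\eta v\,x^{2n}}{2n-1},\qquad g_G=g_0-\eta u\,x^2,\qquad g_0=(n-1)kx^2+\sum_{i=1}^nC_ix^i .$$

On the spinodal curve $\partial_xT=0$ we have $\hat P=p(x)$ and $4\pi T=h(x)$, with

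$$p=xg'-g,\qquad h=g',\qquad p'=xh'.\tag{7}$$

In particular,

$$p_C=p_0-\eta v\,x^{2n},\qquad p_G=p_0-\eta u\,x^2 .\tag{8}$$

Choosing the couplings amounts to choosing an arbitrary real combination $p_0$ of $x^2,\dots,x^n$, together with the number $h(0)=C_1$.

The replacement

$$g(x)\to\alpha\,g(\xi x),\qquad \hat P\to\alpha\hat P\qquad(\alpha,\xi>0)\tag{9}$$

multiplies temperatures by $\alpha\xi$ and sends $(u,v)$ to $(\alpha\xi^2u,\ \alpha\xi^{2n}v)$. An example with some $u,v>0$ therefore gives an example with any prescribed nonzero $q$ and $U$.

As is customary, every $r_+$ with $T>0$ counts as a state. We shall nevertheless check that the states constructed in Section V are event horizons. At fixed $q$ and $P$, the function $r^{n-1}f(r)$ is a positive multiple of $M(r)-M(r_+)$. Hence a state at $x_+$ has $T>0$ and lies at the largest zero of $f$ if

$$\hat P+g_C(x)>0\qquad\text{for }0<x\le x_+,\tag{10}$$

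where $g_C$ is evaluated at the charge of that state. For finitely many states with $\hat P>0$, this holds once $C_1$ is large, and $C_1$ does not affect $p$. For a GCE state, $g_C-g_G=\eta ux^2[1-(x/x_+)^{2n-2}]$. When $\eta=1$ it is thus enough to check (10) with $g_G$.

We now read off the topological data. A critical point is a zero of $p'$, and we call it *physical* if $p>0$ and $h>0$ there. Only physical points are counted, since the others are not AdS black holes of positive temperature. Near $\theta=\pi/2$, the derivative $\partial_\theta\Phi$ has the sign of $h\,(\theta-\pi/2)$. A physical point therefore has charge $-1$ at a maximum of $p$, charge $+1$ at a minimum, and charge $0$ otherwise, even if it is degenerate.

For the defects, the free energies are

$$\mathcal F_C=M-S/\tau,\qquad \mathcal F_G=M-\eta UQ-S/\tau .\tag{11}$$

In both ensembles the first law gives $\partial_{r_+}\mathcal F=S'(r_+)(T-1/\tau)$. This is positive at large radius. At small radius it has the sign of the leading coefficient of $p$. As in Refs. [9,10], it follows that

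$$W=\begin{cases}1,&\text{if the leading coefficient of $p$ is negative},\\ 0,&\text{if it is positive}.\end{cases}\tag{12}$$

The marginal case $p_G\equiv0$ is treated in Section IV and excluded elsewhere.

We define the *signature* of an ensemble as $\sigma=(W;a,b)$, where $a$ and $b$ count the physical conventional and novel critical points. Thus $Q_t=b-a$. We call a triple of integers with $W\in\{0,1\}$ *$m$-admissible* if

$$0\le b\le a,\qquad b<a\ \text{ when }W=1\text{ and }a>0,\qquad 2a-W\le m.\tag{13}$$

## III. Phantom AdS Black Holes in Massive Gravity in the CE

Equations (8) and (12) give

$$W_C=\frac{1+\eta}2\tag{14}$$

for all couplings and dimensions. The value $W=1$ of Ref. [17] belongs to the Maxwell field, while the phantom field has $W=0$.

We begin with the critical points. Consider the connected components of the set $\{x>0:\ p>0,\ h>0\}$. At each finite endpoint either $p$ or $h$ vanishes; this includes $x=0$, where $p=0$. By Eq. (7), $p$ and $h$ rise and fall together. So $p$ increases at the start of every component and decreases at the end of every bounded one.

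A bounded component thus contains one more maximum than minima. An unbounded component exists exactly when $W=0$, and it contains equally many of each. Therefore

$$Q_t=-(\text{number of bounded components})\le0,\tag{15}$$

and the first two conditions in (13) follow.

Next, $a$ maxima are separated by at least $a-1$ minima, physical or not. If $W=0$, another minimum follows the last maximum. Hence $p'$ has at least $2a-W$ positive zeros.

Descartes' rule bounds the number of positive zeros of a polynomial, counted with multiplicity, by the number of sign changes in its coefficients. Since $p_C'$ has at most $n$ terms,

$$\sigma_C\text{ is }(d-3)\text{-admissible}.\tag{16}$$

Equality $2a_C-W_C=d-3$ requires the coefficient of $x^n$ in $p_0$ to be nonzero and to have the sign of $\eta$.

A class below $Q_t=-1$ already exists in six dimensions. Take

$$d=6,\quad \eta=k=1,\quad q=\tfrac1{30},\quad (C_1,C_2,C_3,C_4)=\left(4,\,0,\,-\tfrac94,\,\tfrac12\right).\tag{17}$$

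Then

$$\frac{p_C}{x^2}=\frac32(x-1)(x-2)-\frac{7x^6}{1800},$$

which has signs $+,-,+,-$ at $x=0,\frac32,3,\frac72$. There are at most three stationary points, so $p_C$ has exactly two positive maxima and one negative minimum. Moreover,

$$\frac{g_C}x=\Big(4-\frac{x^7}{1800}\Big)+x\Big(3-\frac94x+\frac12x^2\Big)>0\qquad\text{for }0<x\le\tfrac72 .$$

Both maxima are therefore physical and satisfy (10), and $Q_t=-2$. The novel point between them has moved to negative pressure, out of the AdS family. A degree taken over all radii would still count it.

We now turn to the defects. They are the positive zeros of

$$Y(x)=\hat P+g(x)-\frac{4\pi x}{\tau}.\tag{18}$$

Suppose these zeros are simple, and let $N$ be their number. Their winding numbers alternate, starting from $+1$ for the largest black hole, so $N\equiv W\pmod 2$. Descartes' rule gives $N_C\le d-1$. For $d\ge5$, equality again requires $\eta C_n>0$.

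Defects are generated and annihilated at the local extrema of $T$. List their values as $T_1,\dots,T_\nu$ in order of decreasing radius. We have

$$4\pi\,\partial_xT=\frac{D(x)}{x^2},\qquad D=p-\hat P,$$

where $D(0)<0$ and $D$ has at most $n+1$ terms. Consequently

$$T_1<T_2>T_3<\cdots,\qquad \nu\equiv1-W\pmod2,\qquad \nu\le d-2.\tag{19}$$

There is no further restriction. This is an instance of the prescribed-extrema problem of Videnskii and Davis [25], and we give a direct proof.

For $\nu=0$ take $p_0=0$. For $\nu\ge1$, consider the $\nu$ monomials $x^2,\dots,x^\nu,x^{2n}$ and nodes $0<x_1\le\dots\le x_\nu$. By Descartes' rule, no nonzero combination of these monomials has $\nu$ positive zeros. There is thus a unique combination $p$ for which $D=p-1$ vanishes at the nodes, with multiplicity. Writing the conditions with divided differences shows that $p$ depends continuously on the nodes.

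The same rule shows that $D$ has no other positive zero and that its coefficients alternate in sign. The coefficient of $x^{2n}$ has sign $(-1)^{\nu+1}=-\eta$, as Eq. (8) requires.

For $\nu\ge2$, fix $x_1=1$ and $x_\nu=2$, so that the gaps $x_{i+1}-x_i$ range over a simplex. Put

$$V_i=\int_{x_i}^{x_{i+1}}\frac{|D|}{x^2}\,dx .$$

Each $V_i$ vanishes exactly when its gap does. The map from the gaps to $(V_i/\sum_jV_j)$ is therefore a continuous self-map of the simplex that sends every face into itself. On the boundary it is linearly homotopic to the identity, so it has degree one and is onto. Interior points have only interior preimages.

Since $V_i=4\pi|T_{i+1}-T_i|$, the ratios of these differences can be prescribed. The scaling (9) then sets their size and the pressure, and $C_1$ sets $T_1$. We have proved the following.

**Result 1.** *Fix $P>0$. A sequence of positive numbers is the list of extremal temperatures in the CE, for some couplings and charge, if and only if it satisfies (19) with $W=(1+\eta)/2$.*

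For distinct $T_i$, the possible orderings are the alternating permutations, or snakes [26]. They are counted by the Euler numbers $1,1,1,2,5,16,61,\dots$ for $\nu=0,1,2,\dots$. The Maxwell CE thus has $2$ such orderings for $d=4$, namely the two curves of Ref. [17]. It has $7$ for $d=6$ and $68$ for $d=8$.

## IV. Phantom AdS Black Holes in Massive Gravity in the GCE

The derivation of Eq. (15) and the lower bound $2a-W$ on the zeros of $p'$ did not depend on the ensemble. Since $p_G'$ has at most $n-1$ terms,

$$\sigma_G\text{ is }(d-4)\text{-admissible}.\tag{20}$$

For the defects, Descartes' rule gives $N_G\le d-2$.

Result 1 also holds in the GCE, for any prescribed $U$, with $\nu\le d-3$ of either parity. Necessity follows because $D$ now has at most $n$ terms. For sufficiency, replace $x^{2n}$ by $x^{\nu+1}$ in the proof, absorb $u$ into $C_2$, and take $p_G=-x^2$ when $\nu=0$.

Equation (12) leaves three cases for the topological number.

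1. Some $C_j$ with $j\ge3$ is nonzero. Take the largest such $j$. Then $W_G=1$ if $C_j<0$ and $W_G=0$ if $C_j>0$, whatever $U$ and $\eta$ are.
2. All these couplings vanish, and $\kappa=(n-1)k+C_2-\eta u$ is nonzero. Then $W_G=1$ if $\kappa<0$ and $W_G=0$ if $\kappa>0$.
3. All these couplings vanish and $\kappa=0$. This is the marginal case, with $4\pi T=C_1+\hat Pr_+$. There is no physical critical point, and $W_G$ equals $1$ for $4\pi/\tau>C_1$ and $0$ otherwise.

For $d=4$ and $k=1$, the defect curve is

$$\tau=\frac{4\pi r_+}{1+C_2-\eta U^2+C_1r_++8\pi Pr_+^2},\tag{21}$$

so the topological number changes at $\eta U^2=1+C_2$.

This differs from Ref. [17], where the Legendre term is taken to be $-Uq$ rather than $-\eta UQ$. That choice replaces $\kappa$ by $1+C_2+(\eta-8\pi)U^2$, and the resulting zeros do not satisfy $\tau=1/T$. For the values $U=0.2$ and $C_2=-0.3$ used there, $\kappa=0.66$ for $\eta=1$ and $\kappa=0.74$ for $\eta=-1$. Both cases have $W_G=0$ rather than $1$. In fact, a four-dimensional phantom black hole with $1+C_2>0$ has $W=0$ in both ensembles at every potential.

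The four-dimensional classification can now be completed. By Eqs. (14), (16) and (20):

- $\sigma_G$ is $(0;0,0)$ or $(1;0,0)$;
- the phantom CE has $\sigma_C=(0;0,0)$;
- the Maxwell CE has $\sigma_C=(1;0,0)$ or $(1;1,0)$.

All combinations occur. For $\eta=-1$, the coupling $C_2$ sets the sign of $\kappa$. For $\eta=1$, take $k+C_2>0$ on either side of $U^2$. Then $p_C$ has one positive maximum, and $C_1$ sets the sign of its temperature.

## V. Phantom AdS Black Holes in Massive Gravity in Both Ensembles

Let $d\ge5$. If the CE saturates its bound on critical points or on defects, then $\eta C_n>0$. Section IV then gives $W_G=(1-\eta)/2\ne W_C$. With $\Delta=|W_C-W_G|$, the necessary conditions become

$$W_C=\frac{1+\eta}2,\qquad \sigma_G\text{ is }(d-4)\text{-admissible},\qquad \sigma_C\text{ is }(d-4+\Delta)\text{-admissible}.\tag{22}$$

We shall construct every pair that satisfies (22). The difficulty is that a single polynomial $p_0$ must serve both ensembles.

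Apart from the *exceptional* signature $(1;0,0)$, the $m$-admissible triples are

$$(W;\,s+W,\,b),\qquad 0\le b\le s,\qquad 2s+W\le m.\tag{23}$$

### A. Two tools

**Blocks.** Let $B_s(x)=\prod_{i=1}^s(1-x/i)^2$. For $e\ge1$ and $w\in\{0,1\}$, consider

$$x^eB_s(x)\Big(1-\frac{wx}{s+1}\Big).$$

Its derivative has $2s+w$ nonzero roots. Of these, $s$ lie at $x=1,\dots,s$, and Rolle's theorem supplies the other $s+w$. All are therefore simple. They give $s+w$ positive maxima and $s$ minima of value zero.

Add a small multiple of $x^e\rho(x)$, where $\deg\rho<s$ and the signs of $\rho(1),\dots,\rho(s)$ are prescribed. This makes exactly $b$ minima positive and the others negative. We call the result $x^eA(x)$, or any positive multiple of it, a *block of type* $(e;s,b,w)$. Here $\deg A=2s+w$, $A(0)>0$, and the leading coefficient has sign $(-1)^w$.

**Patching.** We use the one-variable form of Viro's patchworking [27]. Let $p_\varepsilon$ be real polynomials containing only the powers from $e_0\ge1$ to $e_L$. Let $X_1,\dots,X_L$ be positive scales with $X_j/X_{j+1}\to0$ as $\varepsilon\to0$. Suppose that a positive multiple of $p_\varepsilon(X_jy)$ converges to a polynomial $P_j(y)$ with lowest power $e_{j-1}$ and highest power $e_j$. Suppose also that the positive stationary points of each $P_j$ are nondegenerate.

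*Then, for small $\varepsilon$, the positive stationary points of $p_\varepsilon$ correspond one to one to those of the $P_j$. Their types are preserved, and so are the signs of nonzero stationary values.*

To see this, note that $P_j'$ has $e_j-e_{j-1}$ nonzero complex roots. By Hurwitz's theorem, as many roots of $p_\varepsilon'$ approach them at scale $X_j$. This accounts for all $e_L-e_0$ nonzero roots of $p'_\varepsilon$. A simple positive root stays real by conjugation symmetry, and the remaining roots stay off the positive axis. Types and signs follow by continuity.

### B. Neither signature is exceptional

Write both signatures in the form (23), and put $s=\min(s_C,s_G)$ and $\beta=(s!)^{-2}$. We place $s$ minima at scale $1$, where both ensembles see them. The other minima are placed at scales where only one ensemble has them.

Throughout, $u,v\to0$ with either $u=v^2$ or $v=u^2$, and $\mu=\max(u,v)$. This choice, and a fixed polynomial $\rho$ of degree less than $s$, will be specified at the end. For $s=0$ we take $\rho=0$.

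**Case $s_G\ge s_C$.** Put $\ell=s_G-s$ and $e=2+2s$. Let $y^eA(y)$ be a block of type $(e;\ell,b',W_G)$, and set

$$p_0=x^2B_s(x)A(\varepsilon x)+\mu x^2\rho(x),\qquad v=\varepsilon^{\,n-1-s}.\tag{24}$$

The degree of $p_0$ is $2+2s_G+W_G\le n$, as required. The limiting polynomials are:

| Scale | $p_C$ | $p_G$ |
|---|---|---|
| $1$ | $y^2B_s(y)$ | $y^2B_s(y)$ |
| $\varepsilon^{-1/2}$ | $\beta A(0)y^e-\eta y^{2n}$ | not needed |
| $\varepsilon^{-1}$ | not needed | $y^eA(y)$ |

The binomial has one positive maximum if $\eta=1$, and no positive stationary point if $\eta=-1$. By patching, $p_C$ has $s+W_C$ positive maxima and the $s$ shared minima.

The polynomial $p_G$ has $s_G+W_G$ positive maxima, the shared minima, and $\ell$ further minima. Any number $b'\le\ell$ of the latter can be made positive. Its leading coefficient has sign $(-1)^{W_G}$.

**Case $s_C>s_G$.** Put $\chi=1$ if $(W_C,W_G)=(0,1)$, and $\chi=0$ otherwise. Let $\ell=s_C-s-\chi$ and $e=2+2\ell+2s$. Take a monic block $y^2A(y)$ of type $(2;\ell,b',0)$, and set

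$$p_0=\varepsilon^{2\ell}x^2A(x/\varepsilon)\,B_s(x)\,(1-W_G\delta x)+\mu x^{2+2\ell}\rho(x).\tag{25}$$

Here $u=\varepsilon^{\max(\ell,1)}$, and $\delta\to0$ is defined by $v=\beta\lambda\delta^{2n-e}$ for a fixed $\lambda>0$.

The degree of $p_0$ is $2+2(s_C-\chi)+W_G$. Since $W_G-2\chi=W_C-\Delta$ in all four cases, this equals $2+2s_C+W_C-\Delta$. It is at most $n$ by (22). The limiting polynomials are:

| Scale | $p_C$ | $p_G$ |
|---|---|---|
| $\varepsilon$ | $y^2A(y)$ | not needed |
| $\varepsilon^{1/2}$ | not needed | $y^{2+2\ell}-\eta y^2$ |
| $1$ | $y^{2+2\ell}B_s(y)$ | $y^{2+2\ell}B_s(y)$ |
| $\delta^{-1}$ | $y^e(1-W_Gy)-\eta\lambda y^{2n}$ | $y^e(1-W_Gy)$ |

The first two rows are omitted when $\ell=0$.

At scale $\varepsilon^{1/2}$, the only possible stationary point of $p_G$ is a negative minimum, which is unphysical. So $p_G$ has $s+W_G$ positive maxima, and only its shared minima can be physical. Its leading coefficient again has sign $(-1)^{W_G}$.

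For $p_C$, the last row gives three possibilities.

- If $\eta=1$, Descartes' rule gives a single stationary point, a nondegenerate positive maximum.
- If $\eta=-1$ and $W_G=0$, there is no stationary point.
- If $\eta=-1$ and $W_G=1$, so that $\chi=1$, consider $\lambda_*=\max_{y>0}(y-1)/y^{2n-e}$. At $\lambda=\lambda_*$ the polynomial is nonnegative and touches zero. By Rolle's theorem and Descartes' rule it has exactly two positive stationary points, both nondegenerate: a positive maximum and a minimum of value zero. Fixing $\lambda$ slightly above or below $\lambda_*$ gives that minimum either sign.

Thus $p_C$ has $s_C+W_C$ positive maxima, the shared minima, and $s_C-s$ further minima, any number of which can be made positive.

**The shared minima.** In either case, it remains to make prescribed numbers of the $s$ shared minima positive in the two ensembles.

The first terms of (24) and (25) have exact double zeros at $x=i$, for $i=1,\dots,s$. Their second derivatives there are positive and bounded away from zero. All other terms are $O(\mu)$ near these points. Each minimum value therefore equals the value of those other terms at $x=i$, up to $O(\mu^2)$. After division by $\mu$, the minimum values of $(p_C,p_G)$ tend to

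$$(z_i,\ z_i-\eta i^2)\quad\text{if }v=u^2,\qquad\qquad (z_i-\eta i^{2n},\ z_i)\quad\text{if }u=v^2 .\tag{26}$$

Here $z_i$ is a positive multiple of $\rho(i)$, so the $z_i$ can be chosen freely by interpolation.

In one of the two options the CE has the lower value at every $i$, and in the other the GCE does. Choose the option in which the lower ensemble is the one that needs fewer positive shared minima. Each $z_i$ can then make the $i$th minimum positive in both ensembles, only in the higher one, or in neither. This gives any prescribed pair of numbers.

Finally, fix a small $\varepsilon$ and take $C_1$ large. Every stationary point with $p>0$ is then physical and satisfies (10).

### C. At least one signature is exceptional

**$\eta=1$ and $\sigma_G$ exceptional.** If $\sigma_C$ is also exceptional, take $p_0=0$. Otherwise use Section V B to realize $\sigma_C$ together with the grand canonical signature $(1;1,0)$. This pair satisfies (22), because $d\ge5$ and $\Delta$ is unchanged.

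The resulting $p_0/x^2$ is bounded above for $x>0$. Increasing $u$ beyond this bound makes $p_G$ negative everywhere and leaves the CE untouched.

**$\eta=1$ and only $\sigma_C$ exceptional.** Let $p_G=x^2A$ be a block of type $(2;s_G,b_G,W_G)$, and fix any $u>0$. The stationary points of $p_G$ lie in $(0,s_G+1)$. By Eq. (7),

$$\frac{g_G(x)}x=C_1+\int_0^xA(y)\,dy .$$

The unperturbed $A$ is nonnegative on $[0,s_G+1]$ and positive at $0$. The integral is therefore positive on $(0,s_G+1]$ if the perturbation defining the block is small enough.

Condition (10) then holds at all stationary points with $p_G>0$ when $C_1=0$, and it continues to hold for a slightly negative $C_1$. Fix such a value. Since $h_C=g_0'-4q^2x^{2n-1}$ and $g_0'(0)=C_1<0$, a large $q$ makes $h_C$ negative for all $x\ge0$. The CE then has no physical critical point.

**$\eta=-1$ and $\sigma_G$ exceptional.** Now $\sigma_C=(0;s,b)$ with $2s\le n-1$. For $s=0$, take $p_0=-x^2$ and $u<1$.

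For $s\ge1$, let $R$ be a monic block of type $(1;s,b,0)$. If its defining perturbation is small, then $R(y)\le0$ for $y\le0$. Put $R_\delta(x)=\delta^{2s+1}R((x-1)/\delta)$, and divide with remainder:

$$x^{2n-1}=R_\delta(x)H_\delta(x)+L_\delta(x),\qquad \deg L_\delta\le2s.\tag{27}$$

As $\delta\to0$ we have $R_\delta\to(x-1)^{2s+1}$. The limiting quotient $H_0$ has positive coefficients, as one sees by expanding $(1-1/x)^{-2s-1}$.

The limiting remainder $L_0$ is the Taylor polynomial of $x^{2n-1}$ of degree $2s$ at $x=1$. It is positive for $x\ge1$ term by term. It is positive for $0\le x<1$ because the Taylor remainder is negative there. Its leading coefficient is positive as well. Hence $H_\delta$ and $L_\delta$ are positive on $x\ge0$ for small $\delta$.

Choose $g_0'=-L_\delta$, which is allowed since $2s\le n-1$, and take $q=\frac12$. Then

$$h_G=-L_\delta+2ux,\qquad h_C=R_\delta H_\delta .$$

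For small $u$, the polynomial $h_G$ is negative on $x\ge0$ and has a negative leading coefficient. So $\sigma_G=(1;0,0)$.

In the CE we have $\delta^{-2s-1}h_C(1+\delta y)\to H_0(1)R(y)$. Thus $h_C$ has $s$ positive maxima and $s$ minima near $x=1$, and exactly $b$ of the minima are positive. It has no other positive stationary point, because $h_C'$ has at most $2s+1$ terms. At all these points,

$$p_C=xh_C-\int_0^xh_C\ \longrightarrow\ -\int_0^1(x-1)^{2s+1}H_0(x)\,dx>0 .$$

Hence $\sigma_C=(0;s,b)$.

To check (10) at a physical point $x_c$, write

$$\hat P+g_C(x)=x_ch_C(x_c)-\int_x^{x_c}h_C .$$

The first term is at least a positive constant times $\delta^{2s+1}$. The integral is bounded above by $O(\delta^{2s+2})$, because $h_C\le0$ on $[0,1]$ and $x_c=1+O(\delta)$. So (10) holds.

All cases are now covered. Applying the scaling (9) gives the main result.

**Result 2.** *Fix $d\ge5$, $\eta=\pm1$, $k$, and nonzero $q$ and $U$. A pair of signatures $(\sigma_C,\sigma_G)$ occurs for some common couplings $C_1,\dots,C_{d-2}$ if and only if it satisfies (22). The couplings can be chosen so that every physical critical point, in both ensembles, is nondegenerate and lies at an event horizon.*

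### D. Numbers of defects

Suppose the two ensembles have the same $P$ and $\tau$ and only simple defects. For $d\ge5$, the bounds obtained above read

$$N_C\equiv W_C,\quad N_G\equiv W_G\pmod2,\qquad N_G\le d-2,\qquad N_C\le d-2+\Delta .\tag{28}$$

To realize such a pair, write $N_G=2j_G+W_G$ and $N_C=2j_C+W_G+\Delta$, and first assume $j_C\ge0$. Put $s=\max(j_C,j_G,1)$, so that $2s+W_G\le n$.

The polynomial $Y_0=\hat P+g_0-4\pi x/\tau$ can be any polynomial of degree at most $n$ with $Y_0(0)>0$. Take

$$Y_0=B_s(x)\Big(1-\frac{W_Gx}{s+1}\Big)+\mu\rho(x),$$

with $u,v,\mu\to0$ as in Section V B. Each double zero splits into two real zeros if the nearby minimum becomes negative, and leaves the real axis if it becomes positive. The argument of Eq. (26), with $i^{2n}$ replaced by $i^{2n}/(2n-1)$, makes $j_C$ of them split in the CE and $j_G$ in the GCE.

Both ensembles also have $W_G$ zeros near $x=s+1$. The remaining roots of $Y_C$ are large. After rescaling, they approach the nonzero roots of $(-1)^{W_G}y^{2s+W_G}-\eta y^{2n}$, of which exactly $\Delta$ are positive. The totals are $N_C$ and $N_G$.

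The case $j_C<0$ occurs only for $\eta=-1$, $W_G=1$ and $N_C=0$. Here we realize $N_G$ as above and then increase $q$ until $Y_C>0$ everywhere.

In all cases, raising $C_1$ and $4\pi/\tau$ by the same large amount preserves $Y$ and ensures (10).

**Result 3.** *Fix $d\ge5$, $\eta$, $k$, and nonzero $q$ and $U$, and let $W_C=(1+\eta)/2$. The numbers $W_G\in\{0,1\}$ and $N_C,N_G\ge0$ occur for some common couplings, pressure and temperature if and only if they satisfy (28). All the defects can be taken to be event horizons.*

## VI. Conclusions

We have classified the critical points and the defects of phantom and Maxwell AdS black holes in massive gravity, in both ensembles and in every dimension. The findings are as follows.

$(i)$ The total charge of the physical critical points is never positive. By Result 2 and Section IV, it takes exactly the following integer values.

| System | $W$ | $Q_t$ | Lowest $d$ with $Q_t=-2$ |
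|---|---|---|---|
| Maxwell, CE | $1$ | $0,-1,\dots,-\lfloor(d-2)/2\rfloor$ | $6$ |
| Phantom, CE | $0$ | $0,\dots,-\lfloor(d-3)/2\rfloor$ | $7$ |
| Either field, GCE | $0$ or $1$ | $0,\dots,-\lfloor(d-3)/2\rfloor$ | $7$ |

This answers the question of Ref. [24] for all $d\ge7$, and Eq. (17) shows that an additional class appears already at $d=6$. In the Maxwell CE, $Q_t=0$ is possible only when there are no conventional or novel critical points at all.

$(ii)$ For $d\ge5$, the signature of one ensemble restricts that of the other in only one way: $2a_C-W_C=d-3$ forces $W_C\ne W_G$. By parity, even this restriction is absent for a Maxwell field in odd dimensions and for a phantom field in even dimensions. The numbers of defects obey the analogous rule (28). Within each ensemble, every alternating sequence of generation and annihilation temperatures of the allowed length occurs.

$(iii)$ The electric potential affects $W_G$ only when all couplings $C_j$ with $j\ge3$ vanish. For spherical horizons in four dimensions, the change occurs at $\eta U^2=1+C_2$.

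$(iv)$ The classification lets the couplings range over all real values, and it counts critical points whether or not they lie on the branch of least free energy. It does not address dynamical stability. Which signatures survive when such stability is imposed remains an open question.
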